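\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ao}{\mathscr{A}_0}
\newcommand{\ap}{\mathbf{a}^+}
\newcommand{\am}{\mathbf{a}^-}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Multispecies TASEP]{Multispecies TASEP and divided differences:\\
a minimal matrix product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
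\maketitle

\begin{center}{\bf Abstract}\end{center}

The known matrix product formulas for the steady state of the $n$-species
totally asymmetric simple exclusion process (TASEP) on a ring use
$n(n-1)/2$ oscillators for general $n$. We give a formula with $n-1$
oscillators, in terms of divided differences acting on polynomials in $n-1$
variables, and prove that no formula with fewer oscillators exists. The
representation is irreducible, and it determines the rank of the steady state
across a cut of a ring of $L$ sites to be of order $L^{2(n-1)}$.

\section{Introduction}

The $n$-species totally asymmetric simple exclusion process, or $n$-TASEP, is a
Markov process on words in the letters $0,1,\dots,n$ written around a ring of
$L$ sites. A letter passes its right neighbor at rate one if that neighbor is
smaller. A matrix product formula, in the sense of \cite{DEHP}, expresses the
steady state weight of a word $\sigma$ as
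\begin{equation}\label{mp}
\PP(\sigma)=\Tr(X_{\sigma_1}\cdots X_{\sigma_L})
\end{equation}
with operators $X_0,\dots,X_n$ that do not depend on $L$.

For $n=2$ one oscillator suffices \cite{DJLS}. For $n=3$, Mallick, Mallick and
Rajewsky \cite{MMR} found a solution with two oscillators and expressed the
hope that it would extend to more species. The general case was then solved by
another route. Ferrari and Martin \cite{FM} constructed the steady state from
a multiline process, and their construction was put into the form (\ref{mp})
in \cite{EFM,PEM,AAMP}. Kuniba, Maruyama and Okado \cite{KMO1,KMO2} identified
it with a composition of combinatorial $R$'s and obtained $X_\alpha$ as a
corner transfer matrix of an oscillator valued five-vertex model. These
formulas use $n(n-1)/2$ oscillators, as do their later extensions
\cite{CGW,KOS,AK}. To our knowledge no smaller number has been achieved for
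any $n\ge4$.

Our first result lowers this number to $n-1$. Put $r=n-1$ and let
$\partial_k$ be the divided difference in the variables $y_k,y_{k+1}$. On
$V=\C[y_1,\dots,y_r]$ we let $X_0$ be multiplication by
$(1+y_1)\cdots(1+y_r)$, and for $0\le i\le r$ we set
\[
X_{n-i}f=\partial_i\partial_{i+1}\cdots\partial_{r-1}
\Bigl[\,\prod_{j=0}^{r-1}(1+y_j)\cdot
f(y_0,\dots,y_{i-1},0,y_i,\dots,y_{r-1})\Bigr]\Big|_{y_0=0}.
\]
Here $f$ is regarded as a function of $y_0,\dots,y_r$ that does not depend on
$y_0$. These operators satisfy (\ref{mp}) with the normalization of
\cite{FM,KMO1} (Theorem \ref{th:mp}). In a basis built from Schur polynomials
they are explicit elements of the $(n-1)$-fold tensor power of the oscillator
algebra (Theorem \ref{th:schur}), and for $n=3$ they are the matrices of
\cite{MMR}. In the basis of Demazure atoms all their entries are nonnegative
integers. There they involve $n-1$ oscillators and a finite dimensional tensor
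factor (Theorem \ref{th:atom}).

Our second result is that $n-1$ is optimal. We cut the ring into two arcs and
view the steady state as a matrix indexed by the configurations of the arcs.
When every letter has positive density on both arcs, this matrix has rank of
order exactly $L^{2(n-1)}$ (Theorem \ref{th:rank}). Hence fewer oscillators
cannot work, even if one allows an extra finite dimensional factor and replaces
the trace by arbitrary linear functionals (Corollary \ref{co:opt}). We also
show that $V$ is irreducible and that our operators satisfy every algebraic
relation satisfied by those of \cite{KMO1} (Corollary \ref{co:univ}).

Section \ref{sec:bg} collects the facts on oscillators and divided differences
that we need, and Section \ref{sec:tasep} fixes the conventions for the
$n$-TASEP. The matrix product formula is proved in Section \ref{sec:mp} and
written in terms of oscillators in Section \ref{sec:osc}. Section
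\ref{sec:min} proves minimality. Section \ref{sec:dis} contains a summary and
a question on the partially asymmetric case.

\section{Background facts on oscillators and divided differences}\label{sec:bg}

\subsection{The $q=0$ oscillator}
As in \cite{KMO1}, $\Ao$ is the algebra of operators on
$F=\bigoplus_{m\ge0}\C|m\rangle$ generated by
\[
\ap|m\rangle=|m+1\rangle,\qquad \am|m\rangle=|m-1\rangle,\qquad
\kk|m\rangle=\delta_{m,0}|m\rangle,
\]
where $|-1\rangle=0$. We have $\am\ap=1$ and $\kk=1-\ap\am$. So a product of
$p$ generators is a linear combination of the $(\ap)^s(\am)^t$ with
$s,t\le p$. This gives the following.

\begin{lemma}\label{le:growth}
Fix finitely many elements of $\Mat_N(\Ao^{\otimes d})$. Their products of
length $\ell$ span a space of dimension $O(\ell^{2d})$.
\end{lemma}

\subsection{Divided differences}
Fix $r\ge0$ and write $\cP_j=\C[y_0,\dots,y_j]$, with $\cP_{-1}=\C$. We
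identify a polynomial with the operator of multiplication by it. Let $s_k$
exchange $y_k$ and $y_{k+1}$. For $0\le k<r$ define operators on $\cP_r$ by
\[
\partial_k=\frac{1}{y_k-y_{k+1}}(1-s_k),\qquad
\theta_k=y_{k+1}\partial_k,\qquad \pi_k=\partial_ky_k=1+\theta_k .
\]
Each of the three families satisfies the braid relations. We abbreviate
$\partial_{[i,j)}=\partial_i\partial_{i+1}\cdots\partial_{j-1}$, which is $1$
when $i=j$, and likewise for $\theta$ and $\pi$. Then
\begin{equation}\label{tp}
\theta_{[i,r)}=y_{i+1}\cdots y_r\,\partial_{[i,r)},\qquad
\pi_{[i,r)}=\partial_{[i,r)}\,y_i\cdots y_{r-1}.
\end{equation}
The braid relations give
$\partial_{[i,r)}\partial_{[k,r-1)}=\partial_{[k+1,r)}\partial_{[i,r)}$ for
$i\le k\le r-1$, and the same identity for $\theta$. For such $i,k$ and
$g\in\cP_{r-2}$ it follows that
\begin{align}
&\partial_{[i,r)}\partial_{[k,r-1)}\,g=0,\qquad
\theta_{[i,r)}\theta_{[k,r-1)}\,g=0,\label{kill}\\
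&\partial_{[i,r)}\partial_{[k,r-1)}\,y_{r-1}g
=\partial_{[k+1,r)}\partial_{[i,r-1)}\,g.\label{shift}
\end{align}

We also use the Bergeron--Sottile operators \cite{BS}
\[
\rho_i:\cP_r\to\cP_{r-1},\qquad
\rho_if=f(y_0,\dots,y_{i-1},0,y_i,\dots,y_{r-1})\qquad(0\le i\le r).
\]
Their interplay with divided differences is a main tool of Nadeau, Spink and
Tewari \cite{NST}. Direct substitution shows that
\begin{align}
&\rho_i\partial_k=\partial_{k-1}\rho_i\ \ (k>i),\qquad
\rho_i\partial_k=\partial_k\rho_i\ \ (k<i-1),\qquad
\rho_i\rho_j=\rho_{j-1}\rho_i\ \ (i<j),\label{rho1}\\
&y_k\rho_k\partial_k=y_k\rho_{k+1}\partial_k=\rho_{k+1}-\rho_k.\label{rho2}
\end{align}
In particular $\rho_i\theta_k=\theta_{k-1}\rho_i$ for $k>i$, and
$\rho_k\theta_k=\rho_{k+1}-\rho_k$. Thus $\rho_k\pi_k=\rho_{k+1}$ and
\begin{equation}\label{rhopi}
\rho_i\,\pi_{[i,r)}=\rho_r .
\end{equation}

\section{$n$-species TASEP and its steady state}\label{sec:tasep}

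A configuration is a word $\sigma=\sigma_1\cdots\sigma_L$ in $\{0,\dots,n\}$,
with indices in $\Z_L$. Let $\sigma^{(i)}$ be obtained from $\sigma$ by
exchanging $\sigma_i$ and $\sigma_{i+1}$. The transition
$\sigma\to\sigma^{(i)}$ has rate one if $\sigma_i>\sigma_{i+1}$, and there are
no other transitions. For $\mm=(m_0,\dots,m_n)$ the \emph{sector} $S(\mm)$
consists of the words containing each letter $\alpha$ exactly $m_\alpha$
times. A sector and its words are called \emph{basic} if all $m_\alpha\ge1$.
Any other sector is a basic sector for a smaller $n$ after relabeling.

The process is irreducible on each sector. Hence the equations
\begin{equation}\label{stat}
\sum_{i\in\Z_L}\Bigl(\chi(\sigma_i<\sigma_{i+1})\,\PP(\sigma^{(i)})
-\chi(\sigma_i>\sigma_{i+1})\,\PP(\sigma)\Bigr)=0
\end{equation}
have a unique solution on the sector up to a scalar, where $\chi$ is $1$ on
true statements and $0$ on false ones. We normalize by $\PP(\omega)=1$ for the
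weakly decreasing word $\omega$ of the sector. This is the normalization of
\cite[Sec.~4.2]{KMO1}, in which $\PP(\sigma)$ counts the states of the
multiline process lying over $\sigma$.

\section{Matrix product formula}\label{sec:mp}

\subsection{The operators $X_\alpha$}
From now on $r=n-1$. For $0\le i\le r$ define operators on $\cP_r$ by
\[
D_i=\partial_{[i,r)}\,\rho_i,\qquad C_i=\partial_{[i,r)}\,y_r\,\rho_i,\qquad
E(z)=\prod_{j=0}^r(1+zy_j).
\]
The operators $D_0$ and $C_0$ annihilate $y_0\cP_r$, and the others commute
with $y_0$. So all of them act on
\[
V=\cP_r/y_0\cP_r=\C[y_1,\dots,y_r].
\]
We define operators on $V$ by
\begin{equation}\label{Xdef}
X_0(z)=E(z),\qquad X_\alpha(z)=z\,D_{n-\alpha}E(z)\quad(1\le\alpha\le n).
\end{equation}
Put $E=E(1)$ and $X_\alpha=X_\alpha(1)$. For a word $u=u_1\cdots u_\ell$ write
$X_u=X_{u_1}\cdots X_{u_\ell}$.

The space $V$ is graded by degree, and $D_i$ is homogeneous of degree $i-r$.
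For an operator $A$ on $V$, let $\tr_dA$ be the trace of its diagonal block in
degree $d$. Call $A$ \emph{traceable} if $\tr_dA=0$ for all large $d$, and
then put $\Tr A=\sum_d\tr_dA$.

\begin{theorem}\label{th:mp}
For every basic word $\sigma$, the operator $X_\sigma$ is traceable and
\[
\PP(\sigma)=\Tr(X_{\sigma_1}\cdots X_{\sigma_L}).
\]
\end{theorem}

The rest of this section proves the theorem. A prime marks the corresponding
object for $n-1$ species, so that $V'=\C[y_1,\dots,y_{r-1}]\subset V$. For
$n=1$ we have $V=\C$, $X_0(z)=1$ and $X_1(z)=z$.

\subsection{Exchange relations}

\begin{lemma}\label{le:DC}
For $0\le i,j\le r$ we have
\begin{align}
&E(z)D_i=(D_i+zC_i)E(z),\label{ED}\\
&D_iD_j=0\quad(i<j),\qquad D_iC_j+D_jC_i=0.\label{DC}
\end{align}
\end{lemma}

\begin{proof}
We work in $\cP_r$. The symmetric polynomial $E(z)$ commutes with each
$\partial_k$, and $E(z)\rho_i=(1+zy_r)\rho_iE(z)$. This gives (\ref{ED}).

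Let $i<j$. By (\ref{rho1}),
\[
D_iD_j=\partial_{[i,r)}\partial_{[j-1,r-1)}\,\rho_i\rho_j,\qquad
D_iC_j=\partial_{[i,r)}\partial_{[j-1,r-1)}\,y_{r-1}\rho_i\rho_j .
\]
The image of $\rho_i\rho_j=\rho_{j-1}\rho_i$ lies in $\cP_{r-2}$. So
(\ref{kill}) and (\ref{shift}) give $D_iD_j=0$ and
\begin{equation}\label{DiCj}
D_iC_j=\partial_{[j,r)}\partial_{[i,r-1)}\,\rho_{j-1}\rho_i .
\end{equation}

Next we prove, for all $h\in\cP_{r-1}$, the two families of identities
\begin{align*}
(\mathrm a_j)\quad&D_j\,\partial_{[j,r)}\,y_rh=0&&(0\le j\le r),\\
(\mathrm b_j)\quad&D_j\,\partial_{[j-1,r)}\,y_rh
=-\partial_{[j,r)}\partial_{[j-1,r-1)}\,\rho_{j-1}h&&(1\le j\le r).
\end{align*}
The identity $(\mathrm a_r)$ says $\rho_r(y_rh)=0$, which is clear. Assume
$(\mathrm a_j)$ with $j\ge1$, and put $g=\rho_{j-1}h\in\cP_{r-2}$. By
(\ref{rho2}) we have
$y_{j-1}D_j\partial_{j-1}=D_j-\partial_{[j,r)}\rho_{j-1}$. Applying this to
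$\partial_{[j,r)}y_rh$ gives
\[
y_{j-1}\,D_j\,\partial_{[j-1,r)}\,y_rh
=-\partial_{[j,r)}\partial_{[j-1,r-1)}\,y_{r-1}g .
\]
Repeated use of $\partial_ky_{k+1}=y_k\partial_k-1$ yields
\[
\partial_{[j-1,r-1)}\,y_{r-1}g=y_{j-1}\partial_{[j-1,r-1)}\,g
-\sum_{k=j}^{r-1}\partial_{[k,r-1)}\bigl(\partial_{[j-1,k-1)}\,g\bigr).
\]
The polynomials in parentheses lie in $\cP_{r-2}$, so $\partial_{[j,r)}$
annihilates the sum by (\ref{kill}). Cancelling $y_{j-1}$ gives
$(\mathrm b_j)$. By (\ref{rho2}) we also have
$D_{j-1}\partial_{j-1}=\partial_{j-1}D_j\partial_{j-1}$. Hence
$(\mathrm b_j)$ and (\ref{kill}) give
\[
D_{j-1}\,\partial_{[j-1,r)}\,y_rh=-\partial_{[j-1,r)}\partial_{[j-1,r-1)}\,g=0 .
\]
This is $(\mathrm a_{j-1})$, and the induction is complete.

Now $(\mathrm a_j)$ implies $D_jC_j=0$. For $i<j$ the operator
$\partial_{[i,j-1)}$ commutes with $D_j$ and with $\partial_{[j,r)}$. So
$(\mathrm b_j)$ gives
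$D_jC_i=-\partial_{[j,r)}\partial_{[i,r-1)}\rho_{j-1}\rho_i$, the negative of
(\ref{DiCj}).
\end{proof}

The next proposition says that the $X_\alpha(z)$ represent the
Zamolodchikov--Faddeev algebra of the TASEP. The passage from this algebra to
the steady state is a known method; see \cite{SW,CGW,KMO2}.

\begin{proposition}\label{pr:zf}
We have $X_\alpha(w)X_\alpha(z)=X_\alpha(z)X_\alpha(w)$, and for $\alpha>\beta$
\begin{equation}\label{zf}
X_\alpha(w)X_\beta(z)
=w\,\frac{X_\beta(w)X_\alpha(z)-X_\beta(z)X_\alpha(w)}{z-w}.
\end{equation}
\end{proposition}

\begin{proof}
Put $G=E(z)E(w)$, $i=n-\alpha$ and $j=n-\beta$. For $\alpha,\beta\ge1$,
equation (\ref{ED}) gives
\[
X_\alpha(w)X_\beta(z)=zw\,(D_iD_j+wD_iC_j)\,G .
\]
If $\alpha=\beta$, this is symmetric in $z,w$ because $D_iC_i=0$. If
$\alpha>\beta\ge1$, the left side of (\ref{zf}) is $zw^2D_iC_jG$ and the right
side is $-zw^2D_jC_iG$. They agree by (\ref{DC}). If $\beta=0$, the left side
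is $wD_iG$, and the numerator on the right is
\[
\bigl(z(D_i+wC_i)-w(D_i+zC_i)\bigr)G=(z-w)D_iG .
\]
Finally, $X_0(z)$ and $X_0(w)$ obviously commute.
\end{proof}

Let $\hat X_\alpha$ be the derivative of $X_\alpha(z)$ at $z=1$. Proposition
\ref{pr:zf} implies the hat relation
\begin{equation}\label{hat}
X_\alpha\hat X_\beta-\hat X_\alpha X_\beta
=\chi(\alpha<\beta)\,X_\beta X_\alpha-\chi(\alpha>\beta)\,X_\alpha X_\beta .
\end{equation}
For $\alpha<\beta$ this is (\ref{zf}) at $z=w=1$, with the two letters
renamed. For $\alpha\ge\beta$, the proposition shows that
$w^{-\chi(\alpha>\beta)}X_\alpha(w)X_\beta(z)$ is symmetric in $z,w$, and we
apply $\frac{\partial}{\partial z}-\frac{\partial}{\partial w}$ at $z=w=1$.

\subsection{The trace}

\begin{lemma}\label{le:res}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] $X_1(z)f=zE'(z)\rho_rf\in V'$ for $f\in V$. Moreover
$X_\alpha(z)g=zX'_{\alpha-1}(z)g$ for $g\in V'$ and $1\le\alpha\le n$.
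\item[(ii)] The map $\rho_1:V\to V'$ satisfies
$\rho_1X_\alpha=X'_\alpha\rho_1$ for $0\le\alpha\le n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{Xexp}
X_{n-i}(z)f=z\,\partial_{[i,r)}\bigl(E'(z)\rho_if\bigr).
\end{equation}
Taking $i=r$ gives the assertions about $X_1$. If $i<r$ and $g\in\cP_{r-1}$,
then $\rho_ig\in\cP_{r-2}$. Hence
$\partial_{r-1}(E'(z)\rho_ig)=z\rho_i(E'(z)g)$, which proves the rest of (i).
Part (ii) follows from $\rho_1E=E'\rho_1$ and from
$\rho_1D_j=D'_{j-1}\rho_1$ for $j\ge2$, a consequence of (\ref{rho1}).
\end{proof}

Let $\Omega$ be the rank one operator on $V$ that sends $f$ to its constant
term $f(0)$.

\begin{lemma}\label{le:omega}
If $\omega$ is a weakly decreasing word containing each of $1,\dots,n-1$, then
\[
X_{\omega_1}(z_1)\cdots X_{\omega_L}(z_L)=z_1^{\omega_1}\cdots z_L^{\omega_L}\,\Omega .
\]
\end{lemma}

\begin{proof}
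This is clear for $n=1$. Let $n\ge2$. The factors belonging to the letters $0$
and $1$ act first. By Lemma \ref{le:res}(i) they send $f$ into $V'$ and
multiply its constant term by the corresponding $z_k^{\omega_k}$. On $V'$ each
remaining factor acts as $z_kX'_{\omega_k-1}(z_k)$. The remaining letters,
lowered by one, form a weakly decreasing word containing $1,\dots,n-2$. So
induction on $n$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mp}]
Call $\sigma$ \emph{good} if the coefficient of every monomial in
$z_1,\dots,z_L$ in $X_{\sigma_1}(z_1)\cdots X_{\sigma_L}(z_L)$ is traceable.
Each such coefficient is a product of homogeneous operators. If $A$ and $B$
are homogeneous of degrees $\delta$ and $-\delta$, then
$\tr_d(AB)=\tr_{d-\delta}(BA)$. If their degrees do not add up to zero, all
the traces vanish. Therefore a rotation of a good word is good, and rotating
the factors does not change the trace.

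By (\ref{zf}), a good word remains good when an adjacent pair $\beta\alpha$
with $\beta<\alpha$ is replaced by $\alpha\beta$. Up to rotation, these moves
are the reversed transitions of the TASEP. By irreducibility they lead from
the weakly decreasing word $\omega$ of a basic sector to every word of the
sector. The word $\omega$ is good by Lemma \ref{le:omega}, so every basic word
is good.

In particular $X_\sigma$ is traceable, and so is the product in which one
factor $X_{\sigma_i}$ is replaced by $\hat X_{\sigma_i}$. Denote the trace of
the latter by $t_i$. Substitute $\Tr X_\sigma$ for $\PP(\sigma)$ in
(\ref{stat}). By (\ref{hat}) and rotation invariance, the $i$th summand
becomes $t_{i+1}-t_i$, so the sum vanishes. The normalization is correct
because $\Tr X_\omega=\Tr\Omega=1$.
\end{proof}

\section{Realization by $n-1$ oscillators}\label{sec:osc}

In this section $n\ge2$. We begin with an identity that will be used three
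times.

\begin{lemma}\label{le:one}
Put $Y_i=y_{i+1}\cdots y_rD_i=\theta_{[i,r)}\rho_i$. Then
$Y_0+Y_1+\cdots+Y_r=1$ on $V$.
\end{lemma}

\begin{proof}
We work in $\cP_r$. Iterating $\rho_k\theta_k=\rho_{k+1}-\rho_k$ gives
\[
\rho_0\theta_{[0,r)}=\rho_r-\sum_{k=0}^{r-1}\theta_{[k,r-1)}\rho_k .
\]
Multiply on the right by $\rho_0$. We have $\rho_r\rho_0=\rho_0$ and
$\theta_{[k,r-1)}\rho_k\rho_0=\rho_0Y_{k+1}$. Therefore
$\rho_0(Y_0+\cdots+Y_r)=\rho_0$. Since the kernel of $\rho_0$ is $y_0\cP_r$,
the claim follows.
\end{proof}

\subsection{Schur basis}
Let $\Lambda\subset V$ be the ring of symmetric polynomials. Let $H$ be the
span of the monomials $y_1^{a_1}\cdots y_r^{a_r}$ with $0\le a_j\le j-1$, and
number these monomials $h_0,\dots,h_{N-1}$, where $N=r!$. By Artin's classical
theorem, multiplication gives $V\cong\Lambda\otimes H$. We identify $\Lambda$
with $F^{\otimes r}$ by sending a Schur polynomial $s_\lambda$ to
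\[
|\lambda_1-\lambda_2\rangle\otimes\cdots\otimes
|\lambda_{r-1}-\lambda_r\rangle\otimes|\lambda_r\rangle .
\]
With the notation $\mathbf a^{\pm1}=\mathbf a^\pm$ and $\mathbf a^0=1$, define
elements of $\Ao^{\otimes p}$ by
\[
\mathsf e^{(p)}_k=
\sum_{\substack{\epsilon\in\{0,1\}^p\\ \epsilon_1+\cdots+\epsilon_p=k}}
\mathbf a^{\epsilon_1-\epsilon_2}\otimes\cdots\otimes
\mathbf a^{\epsilon_{p-1}-\epsilon_p}\otimes\mathbf a^{\epsilon_p},
\qquad \mathsf E^{(p)}=\sum_{k=0}^p\mathsf e^{(p)}_k .
\]
For $p=0$ both are the scalar $1$. A superscript $\perp$ denotes the
transpose, which exchanges $\ap$ and $\am$ in these sums. By the Pieri rule
\cite[Ch.~I.5]{Mac}, $\mathsf e^{(r)}_k$ is multiplication by the $k$th
elementary symmetric polynomial, and
$\mathsf e^{(r)\perp}_ks_\lambda=s_{\lambda/(1^k)}$. For $h\in H$ put
\[
M_{i,k}h=\partial_{[i,r)}\bigl((-y_r)^k\rho_ih\bigr)\big|_{y_0=0}.
\]

\begin{theorem}\label{th:schur}
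For $1\le i\le r$ and $0\le k<r$, the operator $M_{i,k}$ preserves $H$. On
$V\cong F^{\otimes r}\otimes H$ we have
\begin{equation}\label{Xosc}
\begin{gathered}
X_0=\mathsf E^{(r)}\otimes1,\qquad X_n=\mathsf E^{(r)\perp}\otimes1,\\
X_{n-i}=\sum_{k=0}^{r-1}\mathsf e^{(r-1)\perp}_k\mathsf E^{(r-1)}
\otimes\kk\otimes M_{i,k}\qquad(1\le i\le r).
\end{gathered}
\end{equation}
Identify the last two factors $F\otimes H$ with $F$ by
$|m\rangle\otimes h_s\mapsto|Nm+s\rangle$. Then $V\cong F^{\otimes(n-1)}$ and
$X_0,\dots,X_n\in\Ao^{\otimes(n-1)}$.
\end{theorem}

\begin{proof}
Let $0\le i\le r$ and $k<r$. The degree of $y_r^k\rho_ih$ in $y_j$ is at most
$j-1$ for $1\le j<i$, at most $j$ for $i\le j<r$, and at most $r-1$ for $j=r$.
If a polynomial has degree at most $j$ in each of $y_j,y_{j+1}$, then its
image under $\partial_j$ has degree at most $j-1$ in each. Apply this for
$j=r-1,\dots,i$ in turn. We find $M_{i,k}H\subset H$ for $i\ge1$, and
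$M_{0,k}=0$.

Let $\lambda$ have at most $r$ parts, and lift $s_\lambda$ to
$s_\lambda(y_0,\dots,y_r)$. Removing a variable is described by the standard
identity
\[
\rho_is_\lambda=s_\lambda(y_0,\dots,y_{r-1})
=\sum_{k=0}^r(-y_r)^ks_{\lambda/(1^k)}(y_0,\dots,y_r).
\]
Since symmetric polynomials commute with divided differences, we obtain in $V$
\[
D_i(s_\lambda h)=\sum_{k=0}^rs_{\lambda/(1^k)}\,M_{i,k}h .
\]
Let $i\ge1$. If $\lambda_r>0$, then $y_i$ divides $s_\lambda$ and the left side
is zero. If $\lambda_r=0$, the term $k=r$ vanishes. Using $\am\kk=0$, we get
$D_i=\sum_{k<r}\mathsf e^{(r-1)\perp}_k\otimes\kk\otimes M_{i,k}$.

For $i=0$ only the term $k=r$ survives. Lemma \ref{le:one} applied to
$y_1\cdots y_rh$ gives $D_0(y_1\cdots y_rh)=h$, that is, $M_{0,r}=1$. So $D_0$
acts as $\am$ on the last copy of $F$. Multiplying by
$E=\mathsf E^{(r)}\otimes1$ and using $\kk\ap=0$ and $\am\ap=1$ gives
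(\ref{Xosc}).

Under the last identification, $\mathbf a^\pm\otimes1$ becomes
$(\mathbf a^\pm)^N$. The product of $\kk$ with the matrix unit
$h_t\mapsto h_s$ becomes $(\ap)^s\kk(\am)^t$. These and the identity are the
only operators on $F\otimes H$ needed in (\ref{Xosc}).
\end{proof}

\begin{example}
Put $\mathsf E=1+\ap$ and $\mathsf D=1+\am$. For $n=2$ we get $X_0=\mathsf E$,
$X_1=\kk$ and $X_2=\mathsf D$, the solution of \cite{DJLS}. For $n=3$, with
$h_0=1$ and $h_1=y_2$, we get
\begin{align*}
X_0&=\mathsf E\otimes1+\mathsf D\otimes(\ap)^2,&
X_1&=\mathsf E\otimes\kk-\mathsf D\otimes\ap\kk,\\
X_3&=\mathsf D\otimes1+\mathsf E\otimes(\am)^2,&
X_2&=\mathsf D\otimes\kk+\mathsf E\otimes\kk\am .
\end{align*}
After $|m\rangle$ is replaced by $(-1)^m|m\rangle$ in the second factor, these
are the matrices of \cite[eq.~(10)]{MMR}.
\end{example}

The matrices (\ref{Xosc}) have entries of both signs, and their trace must be
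summed degree by degree, as in the definition of $\Tr$. In the next basis this
precaution is unnecessary.

\subsection{Demazure atom basis}
We recall some standard facts \cite{LS}. For $w\in S_r$ define $\theta_w$ and
$\pi_w$ on $V$ by a reduced word. Then $\pi_w=\sum_{v\le w}\theta_v$ in the
Bruhat order. Write $\mu\in\Z_{\ge0}^r$ as $\mu=w\lambda$, meaning
$\mu_{w(a)}=\lambda_a$, with $\lambda$ a partition and $w$ shortest possible.
The \emph{Demazure atoms} $A_\mu=\theta_wy^\lambda$ form a basis of $V$. We
have $\theta_kA_\mu=A_{s_k\mu}$ if $\mu_k>\mu_{k+1}$, and $\theta_kA_\mu=0$ if
$\mu_k=\mu_{k+1}$. For a partition $\kappa$, the polynomial $\theta_vy^\kappa$
equals $A_{v\kappa}$ if $v$ is shortest in its coset modulo the stabilizer of
$\kappa$, and it is zero otherwise.

Let $W_j=S_j\times S_{r-j}\subset S_r$. By Deodhar's lemma \cite{De}, the set
$\{x\in W_jw\mid x\ge v\}$ is either empty or has a least element. Let
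$\Gamma_j(w)$ be the set of $v$ for which this least element is $w$.

The first formula below is a Pieri rule for atoms (cf.\ \cite{HLMW}). The
second rests on a commutation rule of Chevalley type (cf.\ \cite{PR}). We
include proofs of both.

\begin{proposition}\label{pr:atom}
Let $\mu=w\lambda$ be as above.
\begin{enumerate}
\item[(i)] $EA_\mu=\sum_\epsilon A_{\mu+\epsilon}$, summed over the
$\epsilon\in\{0,1\}^r$ such that $\mu_a+\epsilon_a<\mu_b+\epsilon_b$ whenever
$a<b$ and $\mu_a<\mu_b$.
\item[(ii)] Let $j$ be the position of the last zero of $\mu$, with $j=0$ if
there is none. Put $\kappa_a=\lambda_a-\chi(w(a)>j)$. Then $\kappa$ is a
partition, and
\[
D_iA_\mu=\delta_{i,j}\sum_{v\in\Gamma_j(w)}\theta_v\,y^\kappa .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $EA_\mu=\theta_w\sum_\epsilon y^{\lambda+\epsilon}$. The vector
$\lambda+\epsilon$ is obtained from a partition by exchanges of adjacent
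entries $(m+1,m)$. Since
$\theta_k(y_k^{m+1}y_{k+1}^m)=y_k^my_{k+1}^{m+1}$, it follows that
$y^{\lambda+\epsilon}=A_{\lambda+\epsilon}$. Each factor of $\theta_w$
exchanges a pair of entries with $\lambda_a>\lambda_b$, and so with
$\lambda_a+\epsilon_a\ge\lambda_b+\epsilon_b$. The result is zero if equality
holds for one of these pairs, and it is $A_{w(\lambda+\epsilon)}$ otherwise.
The exchanged pairs are those that appear in strictly increasing order in
$\mu$. This proves (i).

(ii) If $j=0$, then $y_1\cdots y_r$ divides $A_\mu$, so $Y_iA_\mu=0$ for
$i>0$. If $j\ge1$, then $A_\mu=\theta_{[j,r)}A_\nu$, where $\nu$ is obtained
by moving the last zero of $\mu$ to the end. Note that $A_\nu\in V'$. By
(\ref{tp}), $y_{j+1}\cdots y_r$ divides $A_\mu$, so $Y_iA_\mu=0$ for $i>j$.
For $i<j$, (\ref{kill}) gives
\[
Y_iA_\mu=\theta_{[i,r)}\theta_{[j-1,r-1)}\rho_iA_\nu=0 .
\]
By Lemma \ref{le:one} we conclude that $Y_iA_\mu=\delta_{i,j}A_\mu$ in all
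cases. Thus $D_iA_\mu=0$ for $i\ne j$, and with $\varpi=(1^j,0^{r-j})$,
\[
D_jA_\mu=(y_1\cdots y_r)^{-1}\,y^\varpi\theta_w\,y^\lambda .
\]
Write $w=uc$ with $u\in W_j$ and $c$ shortest in $W_jw$. The monomial
$y^\varpi$ commutes with $\theta_u$. Each letter of a reduced word of $c$,
read from the left, exchanges an adjacent pair $(1,0)$ in the exponent. Since
$y_k\theta_k=\pi_ky_{k+1}$, we obtain
$y^\varpi\theta_w=\theta_u\pi_c\,y^{w^{-1}\varpi}$.

For every $u\in W_j$, Deodhar's lemma gives
\[
\sum_{u'\le u}\theta_{u'}\pi_c=\pi_{uc}=\sum_{v\le uc}\theta_v
=\sum_{u'\le u}\ \sum_{v\in\Gamma_j(u'c)}\theta_v .
\]
Induction on $u$ shows that
$\theta_u\pi_c=\sum_{v\in\Gamma_j(uc)}\theta_v$, and the formula follows.
Finally, $\kappa$ is weakly decreasing because $\lambda_a=\lambda_{a+1}$
implies $w(a)<w(a+1)$. It is nonnegative because $\mu_b>0$ for $b>j$.
\end{proof}

Encode $\mu=w\lambda$ by $w$ together with
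\[
g_a=\lambda_a-\lambda_{a+1}-\chi\bigl(w(a)>w(a+1)\bigr)\quad(a<r),
\qquad g_r=\lambda_r .
\]
This is a bijection $\Z_{\ge0}^r\to S_r\times\Z_{\ge0}^r$. It identifies $V$
with $\C^{r!}\otimes F^{\otimes r}$ through the atom basis.

\begin{theorem}\label{th:atom}
In the atom basis, each $X_\alpha$ lies in
$\Mat_{(n-1)!}(\Ao^{\otimes(n-1)})$ and has nonnegative integer entries. For a
basic word $\sigma$, the matrix $X_\sigma$ has finitely many nonzero diagonal
entries, and their sum is $\PP(\sigma)$.
\end{theorem}

\begin{proof}
Nonnegativity follows from Proposition \ref{pr:atom}. The index $j$ there is
$w(r)$ if $g_r=0$, and $0$ otherwise. In both parts of the proposition, the
data $w$ and $\min(g_1,2),\dots,\min(g_r,2)$ determine which terms occur. They
also determine, for each term, the new permutation and the change of $g$. So
$E$ and $D_i$ are finite sums of matrix units tensored with shifts
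$|g\rangle\mapsto|g+\delta\rangle$, each restricted to $g=0$, to $g=1$ or to
$g\ge2$. Such a shift has the form $(\ap)^s\kk(\am)^t$ or $(\ap)^s(\am)^2$.
The last assertion follows from Theorem \ref{th:mp}, since atoms are
homogeneous and the diagonal entries are nonnegative integers.
\end{proof}

\begin{example}
Let $n=3$. The nonzero values of the $D_i$ on atoms are
\begin{gather*}
D_2A_{a,0}=A_{a,0}\quad(a\ge0),\qquad
D_0A_{a,b}=A_{a-1,b-1}\quad(a,b\ge1),\\
D_1A_{0,1}=A_{0,0},\qquad D_1A_{0,b}=A_{0,b-1}+A_{b-1,0}\quad(b\ge2).
\end{gather*}
The matrices $X_3X_0X_1X_2$ and $X_0X_3X_1X_2$ have nonzero diagonal entries
only at $A_{0,0}$ and $A_{0,1}$. They give $\PP(3012)=5+4=9$ and
$\PP(0312)=2+3=5$, the values listed in \cite[Example 3.1]{KMO1}.
\end{example}

\section{Minimality}\label{sec:min}

\subsection{Irreducibility}
We show that short words produce all polynomials of low degree from the
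constant $1$, and that short words also detect all such polynomials. For a
graded subspace $W\subset V$, let $W^{\le k}$ be its part of degree at most
$k$. Put $c_n=n(n-1)/2$.

\begin{proposition}\label{pr:cyc}
Let $U_\ell$ be the span of the polynomials $X_u1$, where $u$ runs over the
words of length at most $\ell$ in the letters $0,\dots,n-1$. Then
$V^{\le k}\subset U_{k+c_n}$ for all $k\ge0$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $1\le i\le r$ put
$N_i=\partial_{[i,r)}V'$. This is a graded subspace, and it contains
$\pi_{[i,r)}V'$ by (\ref{tp}).

\emph{Step 1.} We claim that
\begin{equation}\label{dec}
V^{\le k}=N_1^{\le k}+\cdots+N_r^{\le k}+E\,V^{\le k-r}.
\end{equation}
If $f$ is divisible by $y_1\cdots y_{i-1}$, then $f-\pi_{[i,r)}\rho_if$ is
divisible by $y_1\cdots y_i$, by (\ref{rhopi}). Using this for $i=1,\dots,r$,
we see that a homogeneous $f$ is congruent to a multiple of $y_1\cdots y_r$
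modulo elements of $\sum_iN_i$ of the same degree. Since $y_1\cdots y_r$ is
the top degree term of $E$, induction on $k$ gives (\ref{dec}). The formula
also holds trivially for $r=0$.

\emph{Step 2.} We claim that
\begin{equation}\label{Ni}
N_i^{\le k}\subset\partial_{[i,r)}\bigl(E'\,V'^{\le k}\bigr)+\sum_{j<i}N_j^{\le k}.
\end{equation}
We have $N_i^{\le k}=\partial_{[i,r)}V'^{\le k+r-i}$. Decompose
$V'^{\le k+r-i}$ by (\ref{dec}) for $n-1$ species. The last summand is
$E'V'^{\le k-i+1}$, which contributes to the first term of (\ref{Ni}). The
other summands contribute polynomials $\partial_{[i,r)}\partial_{[j,r-1)}g$ of
degree at most $k$, with $1\le j<r$ and $g\in\C[y_1,\dots,y_{r-2}]$. If
$j\ge i$, these vanish by (\ref{kill}). If $j<i$, they equal
$\partial_{[j,r)}\partial_{[i-1,r-1)}y_{r-1}g\in N_j$ by (\ref{shift}).

\emph{Step 3.} Put $\ell=k+c_{n-1}$. We show by induction on $i$ that
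$N_i^{\le k}\subset U_{\ell+i}$. First we check that
\begin{equation}\label{onto}
\rho_i\,U_{\ell+i-1}\supset V'^{\le k}.
\end{equation}
For $i=1$ this follows from Lemma \ref{le:res}(ii) and the induction
hypothesis on $n$. For $i\ge2$, take $g\in V'^{\le k}$ and set
$f=\pi_{[i-1,r)}g\in N_{i-1}^{\le k}\subset U_{\ell+i-1}$. Since $f$ is
symmetric in $y_{i-1},y_i$, (\ref{rhopi}) gives $\rho_if=\rho_{i-1}f=g$. This
proves (\ref{onto}). By (\ref{Xexp}) and (\ref{onto}), the first term of
(\ref{Ni}) lies in $X_{n-i}U_{\ell+i-1}\subset U_{\ell+i}$. The other terms
lie in $U_{\ell+i}$ by the induction on $i$.

As $\ell+r=k+c_n$, all the $N_i^{\le k}$ lie in $U_{k+c_n}$. The proposition
now follows from (\ref{dec}) by induction on $k$, because $E=X_0$ and $r\ge1$.
\end{proof}

\begin{proposition}\label{pr:cocyc}
Let $f\in V$ be nonzero, and let $d$ be the degree of its lowest nonzero
homogeneous component. Then $(X_uf)(0)\ne0$ for some word $u$ of length at
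most $d+r$.
\end{proposition}

\begin{proof}
We use induction on $d+r$. If $d=0$, take the empty word. Otherwise $r\ge1$.
Let $f_d$ be the lowest component of $f$. By Lemma \ref{le:one},
$D_if_d\ne0$ for some $i$. This polynomial has degree $d-(r-i)$, and it is the
lowest component of $X_{n-i}f$. If $i<r$, apply the induction hypothesis to
$X_{n-i}f$. If $i=r$, then $X_1f\in V'$, and $X_1,\dots,X_n$ act on $V'$ as
$X'_0,\dots,X'_{n-1}$ by Lemma \ref{le:res}(i). Apply the induction hypothesis
to $X_1f$ for $n-1$ species.
\end{proof}

The remaining arguments are the usual ones for minimal realizations of
noncommutative series by Hankel matrices \cite{BR}.

\begin{corollary}\label{co:univ}
The operators $X_0,\dots,X_n$ act irreducibly on $V$. Moreover, let
$Z_0,\dots,Z_n$ be elements of any algebra with a linear functional $\tau$
such that $\tau(Z_{\sigma_1}\cdots Z_{\sigma_L})=\PP(\sigma)$ for all basic
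$\sigma$. Then every noncommutative polynomial relation satisfied by the
$Z_\alpha$ is satisfied by the $X_\alpha$.
\end{corollary}

\begin{proof}
Let $\omega=n\cdots10$, so that $X_\omega=\Omega$. A nonzero invariant
subspace contains $1$ by Proposition \ref{pr:cocyc}, and hence equals $V$ by
Proposition \ref{pr:cyc}. Suppose that $p(Z)=0$. Every word beginning with
$\omega$ is basic, so for all words $u,v$,
\[
0=\tau\bigl(Z_\omega Z_u\,p(Z)\,Z_v\bigr)
=\Tr\bigl(\Omega X_u\,p(X)\,X_v\bigr)=\bigl(X_u\,p(X)\,X_v1\bigr)(0).
\]
The same two propositions give $p(X)=0$.
\end{proof}

In particular, the algebra generated by the corner transfer matrices of
\cite{KMO1} maps onto the algebra generated by our $X_\alpha$.

\subsection{The rank of the steady state}
For two basic sectors $S(\mm')$ and $S(\mm'')$, consider the matrix
\[
\mathcal M(\mm',\mm'')=
\bigl(\PP(\sigma'\sigma'')\bigr)_{\sigma'\in S(\mm'),\ \sigma''\in S(\mm'')}.
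\]
All its entries come from the single sector $S(\mm'+\mm'')$. Its rank is
therefore independent of the normalization of the steady state.

\begin{theorem}\label{th:rank}
Let $n\ge2$ and $k\ge0$, and suppose that every entry of $\mm'$ and $\mm''$ is
at least $2k+n(n-1)+1$. Then
\[
\binom{k+n-1}{n-1}^2\le\rank\mathcal M(\mm',\mm'')\le K_n\,L^{2(n-1)},
\]
where $L$ is the length of $\sigma'\sigma''$ and $K_n$ depends only on $n$. In
particular, if all entries of $\mm'$ and $\mm''$ are at least $\varepsilon L$
for a fixed $\varepsilon>0$, the rank is of order exactly $L^{2(n-1)}$ as
$L\to\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:mp}, a linear relation among the operators $X_{\sigma'}$
gives the same relation among the rows of $\mathcal M$. The upper bound thus
follows from Theorem \ref{th:schur} and Lemma \ref{le:growth}.

For the lower bound, let $\mathcal H$ be the matrix with entries
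$\mathcal H(u,v)=(X_uX_v1)(0)$, where $u$ and $v$ run over the words of length
at most $k+c_n$. The span of the $X_v1$ contains $V^{\le k}$ by Proposition
\ref{pr:cyc}. The functionals $f\mapsto(X_uf)(0)$ separate the points of
$V^{\le k}$ by Proposition \ref{pr:cocyc}, since $r\le c_n$. Hence
\[
\rank\mathcal H\ge\dim V^{\le k}=\binom{k+r}{r}.
\]
Take four such words $u_1,v_1,u_2,v_2$. By the assumption on the
multiplicities, there are unique weakly decreasing basic words
$\omega',\omega''$ with $v_1\omega'u_1\in S(\mm')$ and
$v_2\omega''u_2\in S(\mm'')$. By Lemma \ref{le:omega}, the corresponding entry
of $\mathcal M$ is
\[
\Tr\bigl(X_{v_1}\Omega X_{u_1}X_{v_2}\Omega X_{u_2}\bigr)
=\mathcal H(u_1,v_2)\,\mathcal H(u_2,v_1).
\]
So the tensor product of $\mathcal H$ and its transpose is obtained by
selecting rows and columns of $\mathcal M$, possibly with repetition.
Therefore $\rank\mathcal M\ge(\rank\mathcal H)^2$.
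\end{proof}

\begin{corollary}\label{co:opt}
Let $n\ge2$ and $Z_0,\dots,Z_n\in\Mat_N(\Ao^{\otimes d})$. Suppose that for
each basic sector $S(\mm)$ there is a linear functional $\tau_\mm$ such that
$\tau_\mm(Z_{\sigma_1}\cdots Z_{\sigma_L})=\PP(\sigma)$ for all
$\sigma\in S(\mm)$. Then $d\ge n-1$. Consequently, the least number of
oscillators in a matrix product formula for the $n$-TASEP is exactly $n-1$.
\end{corollary}

\begin{proof}
Take $\mm'=\mm''=(m,\dots,m)$. The rank of $\mathcal M(\mm',\mm'')$ is at most
the dimension of the span of the products $Z_{\sigma'}$ with
$\sigma'\in S(\mm')$. This is $O(m^{2d})$ by Lemma \ref{le:growth}. Letting
$m\to\infty$ in Theorem \ref{th:rank} gives $d\ge n-1$. The value $d=n-1$ is
attained, with $N=1$, by Theorems \ref{th:mp} and \ref{th:schur}.
\end{proof}

\section{Discussion}\label{sec:dis}

\subsection{Summary}
The operators (\ref{Xdef}) give a matrix product formula for the $n$-TASEP on
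polynomials in $n-1$ variables. They reduce the $n(n-1)/2$ oscillators of
\cite{KMO1} to $n-1$ and extend the solution of \cite{MMR} to any number of
species. The number $n-1$ is intrinsic to the steady state: it is half the
growth exponent of the rank across a cut.

\subsection{Partially asymmetric case}
When particles also hop backwards, the known formulas \cite{PEM,CGW,KOS} use
$n(n-1)/2$ $q$-oscillators. Our construction does not cover this case. It
relies on the operators $\rho_i$, which set a variable equal to zero, and we
have not found a deformation of them that preserves the exchange relations for
$n\ge3$. We leave open the least number of oscillators needed there.

\begin{thebibliography}{KMO2}

\bibitem[AAMP]{AAMP} C. Arita, A. Ayyer, K. Mallick and S. Prolhac,
Recursive structures in the multispecies TASEP,
J. Phys. A {\bf 44} (2011) 335004.

\bibitem[AK]{AK} A. Ayyer and A. Kuniba,
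Multispecies inhomogeneous $t$-PushTASEP with general capacity,
arXiv:2602.17179.

\bibitem[BS]{BS} N. Bergeron and F. Sottile,
Schubert polynomials, the Bruhat order, and the geometry of flag manifolds,
Duke Math. J. {\bf 95} (1998) 373--423.

\bibitem[BR]{BR} J. Berstel and C. Reutenauer,
\emph{Noncommutative rational series with applications},
Cambridge Univ. Press, 2011.

\bibitem[CGW]{CGW} L. Cantini, J. de Gier and M. Wheeler,
Matrix product formula for Macdonald polynomials,
J. Phys. A {\bf 48} (2015) 384001.

\bibitem[De]{De} V. V. Deodhar,
A splitting criterion for the Bruhat orderings on Coxeter groups,
Comm. Algebra {\bf 15} (1987) 1889--1894.

\bibitem[DEHP]{DEHP} B. Derrida, M. R. Evans, V. Hakim and V. Pasquier,
Exact solution of a 1D asymmetric exclusion model using a matrix formulation,
J. Phys. A {\bf 26} (1993) 1493--1517.

\bibitem[DJLS]{DJLS} B. Derrida, S. A. Janowsky, J. L. Lebowitz and E. R. Speer,
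Exact solution of the totally asymmetric simple exclusion process: shock profiles,
J. Stat. Phys. {\bf 73} (1993) 813--842.

\bibitem[EFM]{EFM} M. R. Evans, P. A. Ferrari and K. Mallick,
Matrix representation of the stationary measure for the multispecies TASEP,
J. Stat. Phys. {\bf 135} (2009) 217--239.

\bibitem[FM]{FM} P. A. Ferrari and J. B. Martin,
Stationary distributions of multi-type totally asymmetric exclusion processes,
Ann. Probab. {\bf 35} (2007) 807--832.

\bibitem[HLMW]{HLMW} J. Haglund, K. Luoto, S. Mason and S. van Willigenburg,
Refinements of the Littlewood--Richardson rule,
Trans. Amer. Math. Soc. {\bf 363} (2011) 1665--1686.

\bibitem[KMO1]{KMO1} A. Kuniba, S. Maruyama and M. Okado,
Multispecies TASEP and combinatorial $R$, arXiv:1506.04490.

\bibitem[KMO2]{KMO2} A. Kuniba, S. Maruyama and M. Okado,
Multispecies TASEP and the tetrahedron equation, arXiv:1509.09018.

\bibitem[KOS]{KOS} A. Kuniba, M. Okado and T. Scrimshaw,
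A strange five vertex model and multispecies ASEP on a ring,
preprint (2024).

\bibitem[LS]{LS} A. Lascoux and M.-P. Sch\"utzenberger,
Keys and standard bases, in \emph{Invariant theory and tableaux},
IMA Vol. Math. Appl. {\bf 19}, Springer, 1990, 125--144.

\bibitem[Mac]{Mac} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford Univ. Press, 1995.

\bibitem[MMR]{MMR} K. Mallick, S. Mallick and N. Rajewsky,
Exact solution of an exclusion process with three classes of particles and vacancies,
J. Phys. A {\bf 32} (1999) 8399--8410; arXiv:cond-mat/9903248.

\bibitem[NST]{NST} P. Nadeau, H. Spink and V. Tewari,
Schubert polynomial expansions revisited, arXiv:2407.02375.

\bibitem[PR]{PR} H. Pittie and A. Ram,
A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle,
Electron. Res. Announc. Amer. Math. Soc. {\bf 5} (1999) 102--107.

\bibitem[PEM]{PEM} S. Prolhac, M. R. Evans and K. Mallick,
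The matrix product solution of the multispecies partially asymmetric exclusion process,
J. Phys. A {\bf 42} (2009) 165004.

\bibitem[SW]{SW} T. Sasamoto and M. Wadati,
Stationary state of integrable systems in matrix product form,
J. Phys. Soc. Japan {\bf 66} (1997) 2618--2627.

\end{thebibliography}

\end{document}
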